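\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Defin}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ys}{y^{\star}}
\newcommand{\ws}{w^{\star}}
\newcommand{\gs}{g^{\star}}

\title{A short existence proof for a kinetic model\\ of coagulation-fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Broizat's existence theorem for a kinetic coagulation-fragmentation equation. It rests on one dissipation term for the $L^s$ norm. This term makes the coagulation operator locally integrable and lets us pass to the limit directly in the equation, with no renormalization. The solutions are therefore distributional as well as renormalized. The truncation assumption on the fragmentation kernel is not needed.
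\end{abstract}

\section{Introduction}

Coagulation-fragmentation equations govern the statistics of a large population of clusters, such as droplets or polymers, which merge in pairs and split in two. The models differ in how much they record about a cluster. We recall the coarser ones first, and then the kinetic model treated here.

\subsection{The homogeneous model}

In the description which goes back to Smoluchowski \cite{Sm}, a cluster is known only by its mass $m$. The density $f(t,m)$ then evolves under a quadratic operator, for the mergers, and a linear one, for the break-ups. For unbounded rates, solutions are usually obtained as weak $L^1$ limits of solutions of truncated equations, as in Stewart's work \cite{St}. The notes \cite{La} survey this method.

\subsection{Models with a space variable}

When $f$ also depends on a position $x$, the coagulation operator multiplies two densities taken at the same point. Bounds in $L^1$ no longer give it a meaning, and weak convergence no longer identifies its limit. For diffusing clusters, Lauren\c{c}ot and Mischler \cite{LM} overcame this under either a detailed balance or a monotonicity condition. Mischler and Rodriguez Ricard \cite{MR} relaxed monotonicity to the condition \eqref{H2} below, by estimating the dissipation of $L^s$ norms.

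In kinetic models each cluster moves with its own velocity. Pure coagulation was treated by Escobedo, Lauren\c{c}ot and Mischler \cite{ELM}, and pure fragmentation, with an internal energy variable, by Jabin and Soler \cite{JS}. Broizat \cite{Br} brought the two mechanisms together. (We refer throughout to the arXiv version of \cite{Br}.) Having no bound on the coagulation loss term, he follows the method of DiPerna and Lions \cite{DL} for the Boltzmann equation. This involves weak $L^1$ compactness of renormalized reaction terms, averaging lemmas applied to $\nu^{-1}\log(1+\nu f_n)$, a separate normalization of the gain term, and a passage to the limit in an exponential form of the equation. We know of no other proof of his theorem.

The proof below uses none of these four devices, apart from one averaging lemma for the densities themselves. We prove that lemma, and we also construct the approximate solutions. In \cite{Br} the first of these steps is quoted and the second is left to the reader.

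\subsection{The kinetic model, the theorem and the plan of the proof}

A cluster has a mass, a momentum and an internal energy:
$$y=(m,p,e)\in Y:=(0,\infty)\times\R^3\times(0,\infty).$$
Its velocity is $v=p/m$. Two clusters $y$ and $\ys$ merge into
$$y'=y+\ys:=\Big(m+m^\star,\ p+p^\star,\ e+e^\star+\frac{|m^\star p-mp^\star|^2}{2mm^\star(m+m^\star)}\Big).$$
We write $y<y'$ if $y'=y+\ys$ for some $\ys\in Y$. This $\ys$ is unique and is denoted by $y'-y$. For fixed $y$, the map $\ys\mapsto y+\ys$ is a bijection of $Y$ onto $\{y':y<y'\}$. For fixed $y'$, the map $y\mapsto y'-y$ is an involution of $\{y:y<y'\}$. Both preserve Lebesgue measure, since their Jacobian matrices are triangular with diagonal entries $\pm1$. The values of a function $g$ at $y,\ys,y'$ are written $g,\gs,g'$.

We shall use the weights
$$w(y)=m+\frac{|p|^2}{2m}+e,\qquad W(x,y)=w(y)+m|x|^2 .$$
A merger conserves mass and total energy, so $w'=w+\ws$ and $W'=W+W^\star$. Put
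$$Y_R=\{y\in Y:\ m,|p|,e<R\},\qquad Z_R=\{y\in Y:\ w(y)<R\}.$$
The Euclidean norm satisfies $|y|\le w(y)$, hence $Z_R\subset Y_R$. Every compact subset of $Y$ lies in some $Z_R$.

The equation for the density $f(t,x,y)\ge0$, where $t\geq 0$ and $x\in\R^3$, is
\begin{equation}\label{ECF}\tag{ECF}
\partial_tf+v\cdot\nabla_xf=Q(f):=Q_c^+(f)-Q_c^-(f)+Q_f^+(f)-Q_f^-(f).
\end{equation}
The four reaction terms act on the variable $y$ only:
\begin{align*}
Q_c^+(g)(y')&=\frac12\int_{\{y<y'\}}A(y,y'-y)\,g(y)\,g(y'-y)\,dy,\\
Q_c^-(g)(y)&=g(y)\int_YA(y,\ys)\,g(\ys)\,d\ys,\\
Q_f^+(g)(y)&=\int_YB(y',y)\,g(y')\,dy',\\
Q_f^-(g)(y')&=\frac12B_1(y')\,g(y'),\qquad B_1(y')=\int_YB(y',y)\,dy.
\end{align*}
The kernels $A$ and $B$ are measurable and nonnegative, and $B(y',y)=0$ unless $y<y'$. We assume the symmetries
\begin{equation}\label{H1}
A(y,\ys)=A(\ys,y),\qquad B(y',y)=B(y',y'-y)\quad\text{for }y<y',
\end{equation}
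and the structure condition
\begin{equation}\label{H2}
A(y,\ys)\le A(y,y+\ys)+A(\ys,y+\ys).
\end{equation}
For every $R>0$ we assume the local bounds
\begin{equation}\label{H3}
A\in L^\infty(Y_R^2),\qquad B_1\in L^\infty(Y_R),
\end{equation}
and the growth conditions
\begin{equation}\label{H4}
\lim_{|\ys|\to\infty}\int_{Y_R}\frac{A(y,\ys)}{|\ys|}\,dy=0,\qquad
\lim_{|y'|\to\infty}\int_{Y_R}\frac{B(y',y)}{|y'|}\,dy=0.
\end{equation}
The last assumption compares the two kernels: for some $s>1$ and $0<\delta<1/(6s-5)$,
\begin{equation}\label{H5}
\int_Y\frac{B(y',y)^s}{A(y,y')^{s-1}}\,dy\le1+w(y')+\frac12B_1(y')^\delta\qquad\text{for all }y'\in Y.
\end{equation}
The quotient is read as $0$ where $B=0$, and as $+\infty$ where $A=0<B$.

For a nonnegative function $g(x,y)$, set
$$K(g)=\iint_{\R^3\times Y}\big((1+W)g+g^s\big)\,dx\,dy .$$

\begin{Th}\label{main}
Assume \eqref{H1}--\eqref{H5}, and let $f^0\ge0$ satisfy $K(f^0)<\infty$. There is a nonnegative $f\in C([0,\infty),L^1(\R^3\times Y))$ with $f(0)=f^0$ which solves \eqref{ECF} in the mild, distributional and renormalized senses. For all $T,R>0$,
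\begin{equation}\label{integrable}
Q_c^\pm(f),\ Q_f^\pm(f)\in L^1((0,T)\times\R^3\times Z_R)
\end{equation}
and
\begin{equation}\label{bound}
\sup_{0\le t\le T}K(f(t))\le K_T:=Ce^{CT}\big(1+K(f^0)\big),
\end{equation}
where $C$ depends only on $s$ and $\delta$.
\end{Th}

\begin{Rk}
This contains \cite[Theorem 1.1]{Br}. That theorem gives a renormalized solution under one further hypothesis: $B(y',y)=0$ whenever the mass or the total energy of $y'$ exceeds $C_0$ times that of $y$. Its constant $K_T$ is also allowed to depend on $C_0$.
\end{Rk}

The idea is to order the two partners of a merger by their value of $w$, and to work with
\begin{equation}\label{defD}
\Lambda g(y)=\int_{\{\ws>w\}}A(y,\ys)\,\gs\,d\ys,\qquad D(g)=\int_Yg^s\,\Lambda g\,dy .
\end{equation}
Coagulation decreases $\int g^s\,dy$ at a rate of at least $(s-1)D(g)$. In \cite{Br}, the part of this quantity carried by the pairs $y<\ys$ is used in full to absorb the fragmentation gain, and the rest is dropped. We use only half of it. The price is a factor $2^{s-1}$ in front of \eqref{H5}, which is harmless because $\delta<1$. The other half bounds $f$ in $L^s$ with respect to the weight $\Lambda f$. Now, in weak form, the whole coagulation term is the product of $f$ with a $y$-average of $f$ which is dominated by a multiple of $\Lambda f$. Averages converge strongly, so H\"older's inequality is enough to pass to the limit.

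Several ingredients are borrowed. The $L^s$ computation for coagulation, and the dissipation it produces, come from \cite{LM,MR,ELM}. The absorption of fragmentation through \eqref{H5}, and the exponents $q>5/6$ and $\gamma>5$ of Section \ref{secLs}, come from \cite{Br}. The approximate equation combines a damping factor as in \cite{DL} with the usual non-conservative truncation (see \cite{FL}). Lemma \ref{average} is a form of the averaging lemma of Golse, Lions, Perthame and Sentis \cite{GLPS}. To handle a source which is only bounded in $L^1$, we smooth along the flow, a variant of the resolvent argument found in \cite{GS}. What is new is that $D$ is kept in the presence of fragmentation and used in place of renormalization, and that the number of clusters is bounded through the $L^s$ norm.

Section \ref{secap} constructs approximate solutions and estimates them. Section \ref{secst} passes to the limit. Only textbook analysis is used without proof.

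\subsection{Notions of solution}\label{secnotions}

We write $g^\sharp(t,x,y)=g(t,x+tv,y)$. The maps $g\mapsto g(x+tv,y)$ form a strongly continuous group of isometries of $L^r(\R^3\times Y)$, and of each $L^r(\R^3\times Z_R)$, for $1\le r<\infty$.

\begin{Defin}
Let $f\ge0$ be locally integrable on $(0,\infty)\times\R^3\times Y$.

It is a \emph{mild solution} with datum $f^0$ if, for a.e.\ $(x,y)$, the functions $Q_c^\pm(f)^\sharp$ and $Q_f^\pm(f)^\sharp$ are integrable on bounded time intervals and
\begin{equation}\label{mild}
f^\sharp(t)=f^0+\int_0^tQ(f)^\sharp(\tau)\,d\tau,\qquad t\ge0.
\end{equation}

It is a \emph{distributional solution} if the four reaction terms are locally integrable and \eqref{ECF} holds in $\mathcal D'((0,\infty)\times\R^3\times Y)$.

It is a \emph{renormalized solution} if their quotients by $1+f$ are locally integrable and
$$(\partial_t+v\cdot\nabla_x)\log(1+f)=\frac{Q(f)}{1+f}\qquad\text{in }\mathcal D'((0,\infty)\times\R^3\times Y).$$
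\end{Defin}

\begin{Lemma}\label{notions}
A mild solution which satisfies \eqref{integrable} for all $T,R$ is a distributional solution and a renormalized solution.
\end{Lemma}

\begin{proof}
The integrability requirements follow from \eqref{integrable}. Let $H(u)=u$ or $H(u)=\log(1+u)$. For a.e.\ $(x,y)$, the function $t\mapsto H(f^\sharp)$ is absolutely continuous, with derivative $(H'(f)Q(f))^\sharp$. Multiply by $\varphi^\sharp$, where $\varphi$ is a test function, integrate by parts in $t$, and integrate in $(x,y)$. Since $\partial_t(\varphi^\sharp)=(\partial_t\varphi+v\cdot\nabla_x\varphi)^\sharp$, this gives the two equations.
\end{proof}

\section{\emph{A priori} estimates}\label{secap}

For $n\ge1$ we consider the approximate problem
\begin{equation}\label{approx}
\begin{gathered}
f_n^\sharp(t)=\ind_{Z_n}f^0+\int_0^tG_n^\sharp(\tau)\,d\tau,\\
G_n=\theta_n\ind_{Z_n}Q(f_n),\qquad
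\theta_n(t,x)=\frac{\ind_{\{|x|<n\}}}{1+\frac1n\|f_n(t,x,\cdot)\|_{L^s(Y)}} .
\end{gathered}
\end{equation}
Functions on $Z_n$ are always extended by zero to $Y$. This section proves the following statement.

\begin{Prop}\label{apriori}
Problem \eqref{approx} has a nonnegative solution $f_n\in C([0,\infty),L^s(\R^3\times Z_n))$. For all $T,R>0$, with $K_T$ as in \eqref{bound},
\begin{gather}
\sup_{0\le t\le T}K(f_n(t))\le K_T,\qquad\int_0^T\!\!\int_{\R^3}\theta_nD(f_n)\,dx\,dt\le K_T,\label{est1}\\
\sup_n\|G_n\|_{L^1((0,T)\times\R^3\times Z_R)}<\infty.\label{est2}
\end{gather}
\end{Prop}

\subsection{Weak form of the reaction terms}

Call a measurable function $\psi$ on $Y$ \emph{sublinear} if for every $\eps>0$ there is $C_\eps$ such that $|\psi|\le C_\eps+\eps w$ a.e. The functions
$$a_R(\ys)=\int_{Z_R}A(y,\ys)\,dy,\qquad b_R(y')=\int_{Z_R}B(y',y)\,dy+\frac12B_1(y')\ind_{Z_R}(y')$$
are sublinear. Indeed, by \eqref{H4} and $|y|\le w$, they are at most $\eps w$ outside some $Y_r$, and by \eqref{H3} they are bounded on $Y_r$.

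\begin{Lemma}\label{weak}
For every measurable $g\ge0$ on $Y$ and every $R>0$,
\begin{equation}\label{L1}
\int_{Z_R}\big(Q_c^++Q_c^-+Q_f^++Q_f^-\big)(g)\,dy\le3D(g)+C_R\int_Y(1+w)g\,dy,
\end{equation}
with $C_R$ independent of $g$. If the right side is finite, and if $\phi\in L^\infty(Y)$ vanishes outside $Z_R$, then
\begin{equation}\label{weakform}
\int_YQ(g)\,\phi\,dy=\int_{Z_R}g\,\Lambda_\phi g\,dy+\int_Y\kappa_\phi\,g\,dy,
\end{equation}
where
\begin{align*}
\Lambda_\phi g(y)&=\int_{\{\ws>w\}}A(y,\ys)(\phi'-\phi-\phi^\star)\,\gs\,d\ys,\\
\kappa_\phi(y')&=\int_YB(y',y)\phi(y)\,dy-\frac12B_1(y')\phi(y').
\end{align*}
Moreover $|\Lambda_\phi g|\le3\|\phi\|_\infty\Lambda g$, and $\kappa_\phi$ is sublinear.
\end{Lemma}

\begin{proof}
First let $\phi\ge0$. We change variables by $y'=y+\ys$ and use the symmetry of $A$. Since the set $\{w=\ws\}$ is negligible, we get
$$\int_YQ_c^+(g)\phi=\iint_{\{w<\ws\}}Ag\gs\phi'\,dy\,d\ys,\qquad
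\int_YQ_c^-(g)\phi=\iint_{\{w<\ws\}}Ag\gs(\phi+\phi^\star)\,dy\,d\ys.$$
Here $w<\ws<w'$, so both integrands vanish unless $y\in Z_R$. Take $\phi=\ind_{Z_R}$. As $g\le g^s+1$, the sum of the two integrals is at most
$$3\int_{Z_R}g\,\Lambda g\,dy\le3D(g)+3\int_Ya_R\,g\,dy .$$
Also $\int_{Z_R}(Q_f^++Q_f^-)(g)\,dy=\int_Yb_R\,g\,dy$. This proves \eqref{L1}. Formula \eqref{weakform} follows by linearity in $\phi$ and Fubini's theorem. The bound on $\Lambda_\phi g$ is clear, and $|\kappa_\phi|\le\|\phi\|_\infty b_R$.
\end{proof}

\subsection{Approximate solutions and their moments}

\noindent\emph{Existence.} Fix $n$, and let $a$ be the essential supremum of $A$ on $Z_n^2$. Let $g,h\in L^s(Z_n)\subset L^1(Z_n)$. By Minkowski's integral inequality, the bilinear maps which define $Q_c^\pm$ send $(g,h)$ to functions of $L^s$ norm at most $a\|g\|_1\|h\|_s$. By \eqref{H5} and \eqref{H3},
$$\|B(y',\cdot)\|_s^s\le a^{s-1}\Big(1+n+\frac12B_1(y')^\delta\Big)$$
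is essentially bounded for $y'\in Z_n$. So, by Minkowski's inequality again, $Q_f^+$ is bounded from $L^1(Z_n)$ to $L^s(Z_n)$. Finally $Q_f^-$ is multiplication by a function bounded on $Z_n$.

Thus $P=\ind_{Z_n}Q$ is the sum of a bounded quadratic map and a bounded linear map of $L^s(Z_n)$. Put $d(g)=1+\|g\|_s/n$. There is a constant $c$, depending on $n$, such that for $\|h\|_s\le\|g\|_s$ we have $\|P(g)-P(h)\|_s\le c\,d(g)\|g-h\|_s$ and $\|P(h)\|_s\le c\,d(h)^2$. Hence
$$\Big\|\frac{P(g)}{d(g)}-\frac{P(h)}{d(h)}\Big\|_s\le\frac{\|P(g)-P(h)\|_s}{d(g)}+\frac{\|P(h)\|_s\,\|g-h\|_s}{n\,d(g)\,d(h)}\le2c\|g-h\|_s .$$
Replace $f_n$ by its positive part in the definitions of $G_n$ and $\theta_n$. Then \eqref{approx} is an ordinary differential equation for $f_n^\sharp$ in $L^s(\R^3\times Z_n)$. Its right side is continuous in time and globally Lipschitz in the unknown, so the Cauchy--Lipschitz theorem gives a global solution.

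For a.e.\ $(x,y)$, the function $t\mapsto f_n^\sharp(t,x,y)$ is absolutely continuous and starts from a nonnegative value. Where it is negative the loss terms vanish, so its derivative is nonnegative a.e.\ there. Hence $f_n\ge0$, and $f_n$ solves \eqref{approx}.

\medskip
\noindent\emph{Moments.} Apply \eqref{weakform} with $R=n$, $g=f_n(t,x,\cdot)$ and $\phi=W(x,\cdot)\ind_{Z_n}$. For $y,\ys\in Z_n$ we have $\phi'\le\phi+\phi^\star$, so $\Lambda_\phi g\le0$ on $Z_n$. For $y'\in Z_n$, the symmetry of $B$ gives
$$\kappa_\phi(y')=\frac12\int_{\{y<y'\}}B(y',y)\big(\phi(y)+\phi(y'-y)-\phi(y')\big)\,dy=0 .$$
Therefore $\int_YWG_n\,dy\le0$. Next, $v\cdot\nabla_xW=2x\cdot p\le2W$, so along a.e.\ characteristic
$$\partial_t\big(e^{-2t}Wf_n\big)^\sharp\le e^{-2t}(WG_n)^\sharp .$$
The function $WG_n$ is integrable on $(0,T)\times\R^3\times Y$, because $G_n$ is in $L^s$ and vanishes unless $|x|<n$ and $w<n$. Integrating, we obtain
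\begin{equation}\label{moment}
\iint_{\R^3\times Y}Wf_n(t)\,dx\,dy\le e^{2t}K(f^0).
\end{equation}

\subsection{The $L^s$ bound}\label{secLs}

In this subsection $C$ denotes constants which depend only on $s$ and $\delta$. Set
$$q=\frac{1-s\delta}{1-\delta},\qquad\gamma=\frac q{1-q},\qquad\omega=\min(1,W^{-\gamma}).$$
The condition on $\delta$ says that $5/6<q<1$, so $\gamma>5$. On the set $\{W<1\}$ we have $m,e<1$, $|p|<\sqrt{2m}$ and $|x|<1/\sqrt m$, so this set has finite measure in $\R^3\times Y$. As $W$ is homogeneous of degree one in $y\in\R^5$, the measure of $\{W<r\}$ is a constant times $r^5$. Thus $\omega\in L^1(\R^3\times Y)$. Moreover
\begin{equation}\label{pointwise}
\max(u,u^q)\le u^s+Wu+\omega\qquad\text{for all }u\ge0 .
\end{equation}
This is clear for $u\ge1$. For $u<1$, either $u^q\le Wu$, or $u^{1-q}<1/W$ and then $u^q\le\omega$.

\begin{Lemma}\label{key}
For every nonnegative $g\in L^s(Z_n)$ and every $x\in\R^3$,
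$$s\int_Yg^{s-1}Q(g)\,dy+\frac{s-1}2D(g)\le C\int_Y(g^s+Wg+\omega)\,dy .$$
\end{Lemma}

\begin{proof}
We use twice Young's inequality in the form
\begin{equation}\label{young}
s\,\alpha\,\beta^{s-1}\le\alpha^s+(s-1)\beta^s,\qquad\alpha,\beta\ge0 .
\end{equation}
Write $D=D(g)$ and $\overline D=\iint_{\{\ws<w\}}Ag^s\gs\,dy\,d\ys$. Both are finite by \eqref{H3}, and
$$\int_Yg^{s-1}Q_c^-(g)\,dy=D+\overline D .$$

\emph{Coagulation.} Take $\alpha=\max(g,\gs)$ and $\beta=g'$ in \eqref{young}, and multiply by $\min(g,\gs)$:
$$s\,g\gs(g')^{s-1}\le g^s\gs+g\,(\gs)^s+(s-1)\min(g,\gs)(g')^s .$$
By \eqref{H2}, $A(y,\ys)\min(g,\gs)\le A(y,y')g+A(\ys,y')\gs$. We multiply the displayed inequality by $A(y,\ys)/2$ and integrate. By symmetry and the change of variables $\ys\mapsto y'$,
$$s\int_Yg^{s-1}Q_c^+(g)\,dy\le D+\overline D+(s-1)\iint_{\{y<y'\}}A(y,y')\,g\,(g')^s\,dy\,dy' .$$
The last integral is at most $\overline D$, since $y<y'$ implies $w<w'$. Subtracting the loss term gives
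\begin{equation}\label{coag}
s\int_Yg^{s-1}\big(Q_c^+-Q_c^-\big)(g)\,dy\le-(s-1)D .
\end{equation}

\emph{Fragmentation.} Take $\alpha=2B(y',y)/A(y,y')$ and $\beta=g$ in \eqref{young}, and multiply by $A(y,y')/2$:
$$s\,B(y',y)\,g^{s-1}\le\frac{s-1}2A(y,y')\,g^s+2^{s-1}\frac{B(y',y)^s}{A(y,y')^{s-1}} .$$
By our convention this also holds where $A(y,y')=0$. Multiply by $g'$, integrate over $\{y<y'\}\subset\{w<w'\}$, use \eqref{H5}, and subtract the loss term:
\begin{multline}\label{frag}
s\int_Yg^{s-1}\big(Q_f^+-Q_f^-\big)(g)\,dy\\
\le\frac{s-1}2D+\int_Y\Big(2^{s-1}(1+w)g+2^{s-2}B_1^\delta g-\frac s2B_1g^s\Big)dy .
\end{multline}
Since $B_1^\delta g=(B_1g^s)^\delta(g^q)^{1-\delta}$, we have $2^{s-2}B_1^\delta g\le\frac s2B_1g^s+Cg^q$. It remains to add \eqref{coag} and \eqref{frag}, and to bound $g$ and $g^q$ by \eqref{pointwise}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{apriori}]
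Along a.e.\ characteristic, $\partial_t(f_n^s)^\sharp=s(f_n^{s-1}G_n)^\sharp$. The right side is integrable on $(0,T)\times\R^3\times Y$ by H\"older's inequality. The factor $\theta_n\in[0,1]$ does not depend on $y$, so Lemma \ref{key} and \eqref{moment} give
$$\|f_n(t)\|_s^s+\frac{s-1}2\int_0^t\!\!\int_{\R^3}\theta_nD(f_n)\,dx\,d\tau\le K(f^0)+C\int_0^t\Big(\|f_n(\tau)\|_s^s+e^{2\tau}K(f^0)+1\Big)d\tau .$$
By Gronwall's lemma the left side is at most $Ce^{Ct}(1+K(f^0))$. Then \eqref{pointwise} and \eqref{moment} give a bound of the same form for $\|f_n(t)\|_1$. This proves \eqref{est1}. Finally, \eqref{est2} follows from \eqref{est1} and from \eqref{L1} multiplied by $\theta_n$.
\end{proof}

\section{A convergence result}\label{secst}

Theorem \ref{main} is a consequence of the following statement.

\begin{Th}\label{conv}
There is a function $f$ with all the properties listed in Theorem \ref{main} such that, along a subsequence, $f_n(t)\rightharpoonup f(t)$ weakly in $L^s(\R^3\times Y)$ for every $t\ge0$.
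\end{Th}

\subsection{The weak limit}

By \eqref{est1} and a diagonal extraction, we may assume that $f_n\rightharpoonup f\ge0$ weakly in $L^s((0,T)\times\R^3\times Y)$ for every $T$. Weak lower semicontinuity gives $\int_0^TK(f(t))\,dt\le TK_T$.

Let $T,R>0$ be arbitrary, and put $\Omega=(0,T)\times\{|x|<R\}$. For $n\geq R$ we have on $\Omega$
$$0\le1-\theta_n\le\frac1n\|f_n(t,x,\cdot)\|_{L^s(Y)},$$
and the right side tends to $0$ in $L^s(\Omega)$. So $\theta_n\to1$ in measure on $\Omega$. As $0\le\theta_n\le1$, multiplication by $\theta_n$ does not change strong limits in $L^1(\Omega)$ or in $L^1(\Omega\times Z_R)$.

\subsection{Strong convergence of $y$-averages}

\begin{Lemma}\label{average}
If $\psi$ is sublinear, then $\int_Yf_n\psi\,dy\to\int_Yf\psi\,dy$ strongly in $L^1(\Omega)$.
\end{Lemma}

\begin{proof}
For all $n$, $\eps$ and $r$,
\begin{equation}\label{tail}
\int_\Omega\int_{\{w\ge r\}}|\psi|\,(f_n+f)\,dy\,dx\,dt\le2\Big(\eps+\frac{C_\eps}r\Big)TK_T .
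\end{equation}
We may therefore assume that $\psi$ vanishes outside some $Z_r$, and that $|\psi|\le1$. The averages then converge weakly, and it suffices to show that they are relatively compact in $L^1(\Omega)$.

Let $0<h<1<M$. Put $g_n=\min(f_n,M)$ for $0<t<T+1$, and $g_n=0$ for all other $t\in\R$. Define
$$S_hg(t,x,y)=\frac1h\int_0^hg(t+\tau,x+\tau v,y)\,d\tau .$$
By \eqref{approx},
$$f_n(t+\tau,x+\tau v,y)-f_n(t,x,y)=\int_0^\tau G_n(t+\sigma,x+\sigma v,y)\,d\sigma .$$
Also $0\le f_n-g_n\le M^{1-s}f_n^s$ for $0<t<T+1$. Hence \eqref{est2} and \eqref{est1}, on $(0,T+1)$, give in the norm of $L^1(\Omega\times Z_r)$
$$\|f_n-S_hg_n\|\le\|f_n-S_hf_n\|+\|S_h(f_n-g_n)\|\le c\,(h+M^{1-s}),$$
with $c$ independent of $n,h,M$. So it is enough to prove, for fixed $h$ and $M$, that the functions $\rho_n=\int_Y\psi\,S_hg_n\,dy$ are relatively compact in $L^2(\Omega)$.

Since $g_n^2\le Mf_n$, the sequence $(g_n)$ is bounded in $L^2(\R^4\times Y)$. Take the Fourier transform in $(t,x)$, with dual variable $\xi\in\R^4$. The operator $S_h$ becomes multiplication by $h^{-1}\int_0^he^{i\tau\xi\cdot(1,v)}d\tau$. By the Cauchy--Schwarz inequality,
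$$|\widehat\rho_n(\xi)|^2\le J(\xi)\int_Y|\widehat g_n(\xi,y)|^2dy,\qquad
J(\xi)=\int_{Z_r}\min\Big(1,\frac4{h^2|\xi\cdot(1,v)|^2}\Big)dy .$$
The function $J$ is bounded, and it tends to $0$ at infinity. Indeed, let $|\xi_j|\to\infty$; after extraction, $\xi_j/|\xi_j|\to\eta\neq0$. The integrand then tends to $0$ outside the hyperplane $\{\eta\cdot(m,p)=0\}$, and dominated convergence applies. Thus $(\rho_n)$ is bounded in $L^2(\R^4)$, and for some constant $c'$
$$\sup_n\|\rho_n(\cdot+z)-\rho_n\|_2^2\le c'\sup_\xi|e^{iz\cdot\xi}-1|^2J(\xi)\longrightarrow0\qquad\text{as }z\to0 .$$
The Riesz--Fr\'echet--Kolmogorov criterion completes the proof.
\end{proof}

\begin{Cor}\label{coraverage}
Let $\phi\in L^\infty(Y)$ vanish outside $Z_R$. Then $\theta_n\Lambda f_n\to\Lambda f$ and $\theta_n\Lambda_\phi f_n\to\Lambda_\phi f$ strongly in $L^1(\Omega\times Z_R)$.
\end{Cor}

\begin{proof}
We may drop the factor $\theta_n$. Both operators have the form $g\mapsto\int_Yk(y,\ys)\gs\,d\ys$, with $|k|$ bounded by a multiple of $A$. By \eqref{tail} with $\psi=a_R$, the contribution of $\{\ws\ge r\}$ tends to $0$ in $L^1(\Omega\times Z_R)$ as $r\to\infty$, uniformly in $n$. On $Z_R\times Z_r$ the kernel $k$ is bounded. So, for a.e.\ $y\in Z_R$, Lemma \ref{average} gives
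$$\Big\|\int_{Z_r}k(y,\ys)(f_n^\star-f^\star)\,d\ys\Big\|_{L^1(\Omega)}\longrightarrow0 .$$
These norms are bounded uniformly in $n$ and $y$, and we integrate over $y\in Z_R$ by dominated convergence.
\end{proof}

\subsection{Convergence of the reaction terms}

The next lemma is a weighted variant of a standard use of Egorov's theorem (compare \cite{DL,LM}).

\begin{Lemma}\label{product}
Let $X$ be a space of finite measure. Suppose that $0\le u_n\rightharpoonup u$ weakly in $L^s(X)$, that $k_n\to k$ strongly in $L^1(X)$, and that $\int_Xu_n^s|k_n|\le M$ for all $n$. Then
$$\int_Xu^s|k|\le M\qquad\text{and}\qquad\int_Xu_nk_n\longrightarrow\int_Xuk .$$
\end{Lemma}

\begin{proof}
It suffices to argue along a subsequence of an arbitrary subsequence, so assume that $k_n\to k$ a.e. By Egorov's theorem there are increasing sets $X_j$, with $|X\setminus X_j|\to0$, on each of which $k$ is bounded and $k_n\to k$ uniformly. As $(u_n)$ is bounded in $L^s$, we get $\int_{X_j}u_nk_n\to\int_{X_j}uk$, and by weak lower semicontinuity
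$$\int_{X_j}u^s|k|\le\liminf_n\int_{X_j}u_n^s|k|=\liminf_n\int_{X_j}u_n^s|k_n|\le M .$$
Letting $j\to\infty$ gives the first claim. By H\"older's inequality,
$$\limsup_n\int_{X\setminus X_j}\big(u_n|k_n|+u|k|\big)\le2M^{1/s}\Big(\int_{X\setminus X_j}|k|\Big)^{1-1/s}.$$
The right side tends to $0$ as $j\to\infty$, which gives the second claim.
\end{proof}

\begin{Prop}\label{limitQ}
The limit $f$ satisfies \eqref{integrable}. For every $T>0$ and every $\varphi\in C_c([0,T]\times\R^3\times Y)$,
\begin{equation}\label{convQ}
\int_0^T\!\!\iint_{\R^3\times Y}G_n\,\varphi\longrightarrow\int_0^T\!\!\iint_{\R^3\times Y}Q(f)\,\varphi .
\end{equation}
\end{Prop}

\begin{proof}
By Corollary \ref{coraverage} and \eqref{est1}, Lemma \ref{product} applies on $X=\Omega\times Z_R$ with $u_n=f_n$, $k_n=\theta_n\Lambda f_n$ and $M=K_T$. Letting $R\to\infty$ in its first conclusion, we find
$$\int_0^T\!\!\int_{\R^3}D(f)\,dx\,dt\le K_T .$$
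Together with \eqref{L1}, this proves \eqref{integrable}.

Now choose $R$ so large that $\varphi$ vanishes unless $|x|<R$ and $y\in Z_R$. On $\Omega\times Z_R$, the function $\varphi$ is a uniform limit of finite sums of products $\chi(t,x)\phi(y)$, with $\chi\in L^\infty(\Omega)$ and $\phi\in L^\infty(Z_R)$. In view of \eqref{est2} and \eqref{integrable}, it is enough to prove \eqref{convQ} for one such product. For $n\ge R$, formula \eqref{weakform} gives
$$\int_{\Omega\times Z_R}G_n\,\chi\phi=\int_{\Omega\times Z_R}f_n\,\big(\chi\theta_n\Lambda_\phi f_n\big)+\int_\Omega\chi\theta_n\int_Y\kappa_\phi f_n\,dy .$$
For the last term we use Lemma \ref{average}. For the other one, put $k_n=\chi\theta_n\Lambda_\phi f_n$. Then $k_n\to\chi\Lambda_\phi f$ in $L^1(\Omega\times Z_R)$ by Corollary \ref{coraverage}, and
$$\int_{\Omega\times Z_R}f_n^s|k_n|\le3\|\chi\|_\infty\|\phi\|_\infty\int_\Omega\theta_nD(f_n)\le3\|\chi\|_\infty\|\phi\|_\infty K_T,$$
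so Lemma \ref{product} applies. The limit of the sum is
$$\int_{\Omega\times Z_R}\chi f\,\Lambda_\phi f+\int_\Omega\chi\int_Y\kappa_\phi f\,dy=\int_{\Omega\times Z_R}Q(f)\,\chi\phi,$$
by \eqref{weakform} again.
\end{proof}

\subsection{The limit equation and continuity in time}

\begin{proof}[End of the proof of Theorem \ref{conv}]
Define $\tilde f$ by
$$\tilde f^\sharp(t)=f^0+\int_0^tQ(f)^\sharp(\tau)\,d\tau .$$
By \eqref{integrable}, $\tilde f^\sharp$ belongs to $C([0,\infty),L^1(\R^3\times Z_R))$ for every $R$, and hence so does $\tilde f$. For $t\ge0$ and $\zeta\in C_c(\R^3\times Y)$, equation \eqref{approx} gives
$$\iint f_n(t)\,\zeta=\iint\ind_{Z_n}f^0\,\zeta(x+tv,y)+\int_0^t\!\!\iint G_n(\tau,x,y)\,\zeta(x+(t-\tau)v,y)\,dx\,dy\,d\tau .$$
By \eqref{convQ} with $T=t$, the right side tends to $\iint\tilde f(t)\zeta$. Since $(f_n(t))$ is bounded in $L^s$, it follows that $f_n(t)\rightharpoonup\tilde f(t)$ weakly in $L^s(\R^3\times Y)$ for every $t\geq 0$. In particular $\tilde f(t)\ge0$, and $K(\tilde f(t))\le K_T$ for $t\le T$. By dominated convergence in $t$, the sequence $(f_n)$ also tends to $\tilde f$ in $\mathcal D'((0,\infty)\times\R^3\times Y)$. Hence $\tilde f=f$ a.e., and we take $\tilde f$ as the representative of $f$.

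Then $f(0)=f^0$, and \eqref{mild} and \eqref{bound} hold. Moreover
$$\sup_{0\le t\le T}\int_{\R^3}\int_{\{w\ge R\}}f(t)\,dy\,dx\le\frac{K_T}R .$$
So $f$ is the limit in $L^1(\R^3\times Y)$, uniformly on $[0,T]$, of the continuous curves $t\mapsto\ind_{Z_R}f(t)$. Therefore $f\in C([0,\infty),L^1(\R^3\times Y))$. It is a mild solution which satisfies \eqref{integrable}, and by Lemma \ref{notions} it is also a distributional and a renormalized solution. This proves Theorems \ref{conv} and \ref{main}.
\end{proof}

\end{document}
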